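\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bbn}{{\mathbf N}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof#1.} }
\newcommand{\inv}{{\it inv}}
\newcommand{\maj}{{\it maj}}
\newcommand{\fmaj}{{\it fmaj}}
\newcommand{\fdes}{{\it fdes}}
\newcommand{\nneg}{{\it neg}}
\newcommand{\odd}{{\it odd}}
\newcommand{\Des}{{\it Des}}
\newcommand{\Low}{{\it Low}}
\newcommand{\Hilb}{{\it Hilb}}
\newcommand{\sg}{\sigma}
\newcommand{\qm}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prb}[thm]{Problem}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Flag Statistics and Equi-distribution over\\ Descent Classes of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
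\maketitle

\begin{abstract}
Adin, Brenti and Roichman proved that length and flag major index are
equi-distributed over the signed permutations with a given inverse descent set
and last letter. Foata and Han replaced the last letter by all the lower records.
We refine both theorems by the number of negative entries, prove the Foata-Han
theorem for a flag major index of type $D$, and extend the last letter theorem
to all finite Coxeter groups.
\end{abstract}

\section{Introduction}

The inversion number and the major index have the same distribution on $S_n$,
by a theorem of MacMahon. Foata and Sch\"utzenberger~\cite{FS} showed that this
remains true on every inverse descent class. Later refinements fix the
right-to-left minima as well~\cite{BW}, or replace the two numbers by the
multisets of entries of two codes~\cite{HNT}.

Adin, Brenti and Roichman~\cite{ABR} carried the Foata-Sch\"utzenberger theorem
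over to the hyperoctahedral group $B_n$, using the flag major index
of~\cite{AR}. In their main theorem the last letter is also prescribed. They
asked for analogues in type $D$ and in other Coxeter groups. Foata and
Han~\cite{FH} then gave a bijective proof which fixes the whole set of lower
records. Biagioli~\cite{Bi} answered the type $D$ question with the negative
major index ${\it dmaj}=\maj+(\ell_D-\inv)$. Sentinelli~\cite{Se} showed that
this statistic is induced from the parabolic subgroup $S_n$, and that such
induction yields statistics equi-distributed with length in every finite Coxeter
group. An induced statistic is simply the length on the corresponding quotient.
For the flag major index of type $D$, due to Biagioli and Caselli~\cite{BC},
the Foata-Sch\"utzenberger theorem fails.

\bigskip

We improve on these results in three directions.
\begin{enumerate}
\item In type $B$ we add a second variable to the theorems of~\cite{ABR}
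and~\cite{FH}. The number of negative entries, which the Foata-Han bijection
cannot preserve, is matched by the number of odd entries of the Lehmer code.
\item In type $D$ we construct a flag major index which is equi-distributed with
length when the inverse descent set and the lower records are prescribed. Its
vector of descents has the same distribution as that of Biagioli and Caselli.
On parabolic quotients this vector gives the multigraded Hilbert series of the
parabolic invariants, a property for which the negative statistics fail.
\item For an arbitrary finite Coxeter group we define a major index by one
uniform formula, which gives MacMahon's index in type $A$. It satisfies the main
theorem of~\cite{ABR}, including the last letter condition.
\end{enumerate}

Section 2 fixes notation and recalls known results. The theorems are stated in
Section 3 and proved in Section 4. Section 5 discusses their limits. The
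appendix (Section 6) gives a simpler type $D$ statistic, in closed form, which
suffices when the records are ignored.

\section{Background and Notation}

\subsection{Notation}

Write $\bbn=\{0,1,\ldots\}$, $[m,n]=\{m,\ldots,n\}$ and $[n]=[1,n]$. Let
$\chi(P)$ be $1$ if $P$ holds and $0$ otherwise. Put $(q)_n=\prod_{i=1}^n(1-q^i)$,
$Q=q^2$, and
$$
\qm{n}{n_1,\ldots,n_p}{q}=\frac{(q)_n}{(q)_{n_1}\cdots(q)_{n_p}},
$$
which is zero if some $n_i$ is negative. The statistics $\inv$ and $\maj$ of a
sequence of integers refer to the usual order.

Let $h_b=h_b(y_0,y_1,\ldots)$ be the complete homogeneous symmetric function,
which enumerates the multisets of size $b$ from $\bbn$. For a series $U$ in the
$y_a$, let $U^{(j)}$ be the result of replacing every $y_a$ by $y_{a+j}$. For all
series to which this is applied below, $U^{(j)}$ is also the sum of the terms of
$U$ that are free of $y_0,\ldots,y_{j-1}$.

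\subsection{The Groups $B_n$ and $D_n$}

We view $\sg\in B_n$ as the word $[\sg(1),\ldots,\sg(n)]$, and write
$z_j=\sg^{-1}(j)$ for the signed position of the letter $\pm j$. The number of
negative letters is $\nneg(\sg)$, and $D_n$ $(n\ge2)$ is the subgroup on which it
is even. The length functions are \cite[Ch.~8]{BB}
$$
\ell_B(\sg)=\inv(\sg)+\sum_{\sg(k)<0}|\sg(k)|,\qquad
\ell_D(\sg)=\ell_B(\sg)-\nneg(\sg)=\sum_{j<k}\delta(\sg(j),\sg(k)),
$$
where
\begin{equation}\label{e.delta}
\delta(a,b)=\chi(a>b)+\chi(-a>b)=
\begin{cases}1,&|a|>|b|,\\ 2\chi(b<0),&|a|<|b|.\end{cases}
\end{equation}
The inverse descent set is $\{j\in[0,n-1]\mid z_j>z_{j+1}\}$. It is denoted
$\Des_B(\sg^{-1})$ if $z_0=0$, and $\Des_D(\sg^{-1})$ if $z_0=-z_2$. We use these
formulas to define $\ell_D$ and $\Des_D$ on all of $B_n$, with
$\Des_D=\emptyset$ for $n\le1$.

The {\em flag major index} is $\fmaj(\sg)=2\maj(\sg)+\nneg(\sg)$. Let
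$\gamma(a,b)=1$ if $ab<0$, and $\gamma(a,b)=2\chi(a>b)$ if $ab>0$. Then
\begin{equation}\label{e.BC}
\fmaj(\tau)=\sum_{k=1}^{n-1}k\,\gamma(\tau(k),\tau(k+1))\qquad(\tau(n)>0).
\end{equation}
The Biagioli-Caselli index of $\sg\in D_n$, in the form used in~\cite{ABR}, is
(\ref{e.BC}) for $\tau=[\sg(1),\ldots,\sg(n-1),|\sg(n)|]$. We call
$(\gamma(\tau(k),\tau(k+1)))_{k<n}$ the {\em Biagioli-Caselli vector} of $\sg$.

A letter is a {\em lower record} if all letters to its right have larger
absolute value. Let $\Low(\sg)$ be the set of lower records, with their signs.
Its element of largest absolute value is $\sg(n)$.

\begin{thm}\label{t.known}{\rm \cite[Theorem 3.2]{ABR}, \cite{FH}}
The statistics $\ell_B$ and $\fmaj$ are equi-distributed over the elements of
$B_n$ with prescribed $\Des_B(\sg^{-1})$ and $\sg(n)$. The same holds with
$\Low(\sg)$ in place of $\sg(n)$.
\end{thm}

Our proofs do not use this theorem. If $\sg(n)=x$, a letter of $\sg$ is called
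{\em low} if its absolute value is less than $|x|$, and {\em high} if it is
greater. The low letters form a word $\sg'\in B_{|x|-1}$.

\subsection{Finite Coxeter Groups}

Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$ let $W_J$ be the
parabolic subgroup, $w_0(J)$ its longest element and $W_J(q)$ its Poincar\'e
polynomial. Conjugate parabolic subgroups have the same degrees, and hence the
same Poincar\'e polynomial. Let ${}^JW=\{w\mid \Des(w^{-1})\cap J=\emptyset\}$.

\begin{fac}\label{f.coset}{\rm \cite[\S2.1]{GP}}
Let $J,K\subseteq S$, and let $x$ be the shortest element of $xW_K$. If
$x\notin{}^JW$ then $xW_K\cap{}^JW=\emptyset$. Otherwise $L=K\cap x^{-1}Jx$
generates $W_K\cap x^{-1}W_Jx$, and $xW_K\cap{}^JW=x\cdot{}^LW_K$. The length
generating function of this set is $q^{\ell(x)}W_K(q)/W_L(q)$.
\end{fac}

\section{Main Results}

\begin{df}\rm
Let $e_j$ be the number of letters of $\sg\in B_n$ that lie to the right of
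$\pm j$ and have smaller absolute value. The {\em code} of $\sg$ is
$(c_1,\ldots,c_n)$, where $c_j=e_j$ if $z_j>0$ and $c_j=2j-1-e_j$ if $z_j<0$.
Thus $\ell_B(\sg)=c_1+\cdots+c_n$. Let $\odd(\sg)$ be the number of odd $c_j$.
\end{df}

\begin{thm}\label{t.B}
For all $M$ and $R$, the set
$C=\{\sg\in B_n\mid \Des_B(\sg^{-1})=M,\ \Low(\sg)=R\}$ satisfies
$$
\sum_{\sg\in C}t^{\odd(\sg)}q^{\ell_B(\sg)}=\sum_{\sg\in C}t^{\nneg(\sg)}q^{\fmaj(\sg)}.
$$
\end{thm}

The case $t=1$ is Theorem~\ref{t.known}. One cannot put $\nneg$ on both sides,
as the class $\{[2,1],[-2,1]\}$ shows. Since $\nneg(\sg^{-1})=\nneg(\sg)$, we
obtain a type $B$ form of the bivariate identity of Foata and Sch\"utzenberger.

\begin{cor}
$\displaystyle\sum_{\sg\in B_n}q^{\fmaj(\sg)}t^{\fmaj(\sg^{-1})}
=\sum_{\sg\in B_n}q^{\ell_B(\sg)}t^{2\maj(\sg^{-1})+\odd(\sg)}.$
\end{cor}

In type $D$ we keep the shape of (\ref{e.BC}), but the signs are replaced by
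colours. These differ from the signs only at the lower records and at one
further letter.

\begin{df}\label{d.gap}\rm
We give each letter of $\sg\in B_n$ a {\em colour} $\pm1$, and define {\em gaps}
$g_1,\ldots,g_{n-1}\in\{0,1,2\}$, so that $g_k$ is odd exactly when $\sg(k)$ and
$\sg(k+1)$ have different colours. For $n=1$ the colour is $+1$. Let $n\ge2$ and
$x=\sg(n)$. If there are no low letters, first replace $\sg(1)$ by $|\sg(1)|$.
Low letters keep their colours from $\sg'$, and high letters are coloured by
their signs. For $k\le n-2$ let $a=\sg(k)$ and $b=\sg(k+1)$. If their colours
differ then $g_k=1$. Otherwise
$$
g_k=\begin{cases}
\text{the gap between $a$ and $b$ in $\sg'$},&\text{if both are low},\\
2\chi(a>b),&\text{if both are high},\\
2\chi(x|a|>x|b|),&\text{if one is low and one is high}.
\end{cases}
$$
Finally $g_{n-1}=\delta(\sg(n-1),x)$, and this fixes the colour of $x$. Put
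$$
\fmaj^*(\sg)=\sum_{k=1}^{n-1}k\,g_k,\qquad \fdes^*(\sg)=\sum_{k=1}^{n-1}g_k .
$$
\end{df}

For example, if $\sg=[2,-4,-1,3]$ then $\sg'=[2,-1]$ has colours $(+,-)$. The
gaps of $\sg$ are $(1,2,0)$, and $\fmaj^*(\sg)=5$.

The letter $\pm1$ is always a lower record. Let
$\Low^*(\sg)=\Low(\sg)\setminus\{1,-1\}$. Together with $\Des_D(\sg^{-1})$ this
set determines $\sg(n)$: if it is empty then $\sg(n)=\pm1$, and the sign is $+$
exactly when $1\in\Des_D(\sg^{-1})$. So the next theorem contains the type $D$
version of the main theorem of~\cite{ABR}.

\begin{thm}\label{t.D}
For all $M$ and $R$, the set
$C=\{\sg\in D_n\mid \Des_D(\sg^{-1})=M,\ \Low^*(\sg)=R\}$ satisfies
$$
\sum_{\sg\in C}q^{\ell_D(\sg)}=\sum_{\sg\in C}q^{\fmaj^*(\sg)}.
$$
\end{thm}

The following results explain why $\fmaj^*$ is a flag major index. As
in~\cite{ABR2}, give a monomial in $X_1,\ldots,X_n$ with sorted exponents
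$a_1\ge\cdots\ge a_n$ the weight
$u_1^{a_1-a_2}\cdots u_{n-1}^{a_{n-1}-a_n}u_n^{a_n}$. The group $D_n$ acts on
${\mathbf C}[X_1,\ldots,X_n]$ and preserves weights. For $J\subseteq[0,n-1]$ let
$\Hilb_J(u)$ be the resulting Hilbert series of the invariants of the parabolic
subgroup $(D_n)_J$.

\begin{thm}\label{t.Hilb}
For every $J\subseteq[0,n-1]$,
$$
\sum_{\{\sg\in D_n\,|\,\Des_D(\sg^{-1})\cap J=\emptyset\}}
u_1^{g_1}\cdots u_{n-1}^{g_{n-1}}
=\Hilb_J(u)\,(1-u_n)\prod_{k=1}^{n-1}(1-u_k^2).
$$
\end{thm}

\begin{cor}\label{c.BC}
The gap vector and the Biagioli-Caselli vector are equi-distributed over $D_n$.
Moreover the type $D$ Carlitz identity holds:
$$
\sum_{r\ge0}(1+q+\cdots+q^r)^n\,t^r=
\frac{\sum_{\sg\in D_n}t^{\fdes^*(\sg)}q^{\fmaj^*(\sg)}}
{(1-t)(1-tq^n)\prod_{k=1}^{n-1}(1-t^2q^{2k})}.
$$
\end{cor}

Now let $(W,S)$ be any finite Coxeter system, with $S=\{s_1,\ldots,s_r\}$ in any
order. Put $K_k=\{s_1,\ldots,s_k\}$ and $W_k=W_{K_k}$. Every $w\in W$ is uniquely
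a product $x_rx_{r-1}\cdots x_1$ in which $x_k\in W_k$ is shortest in
$x_kW_{k-1}$. For $v\in W_k$ let $\|v\|_k$ be the least length in $vW_{k-1}$.

\begin{df}\label{d.W}\rm
Let $I_k=K_{k-1}\cap x_k^{-1}K_kx_k$ and $\rho_k=w_0(K_{k-1})\,w_0(I_k)$. Define
$$
\maj_W(w)=\ell(x_r)+\sum_{k=1}^{r-1}\|\rho_{k+1}x_k\|_k .
$$
\end{df}

\begin{thm}\label{t.W}
The statistics $\ell$ and $\maj_W$ are equi-distributed over the intersection of
any inverse descent class of $W$ with any coset $xW_{r-1}$. For the symmetric
group with its usual order of generators, $\maj_W=\maj$.
\end{thm}

In types $A$, $B$ and $D$, with the usual orders, prescribing the coset means
prescribing the last letter.

\section{Proofs}

\subsection{Removing the Last Letter}\label{s.red}

Let $\sg\in B_n$, $x=\sg(n)$ and $m=|x|-1$. Then
$\Low(\sg)=\Low(\sg')\cup\{x\}$. Since $|z_{m+1}|=n$, every comparison involving
$z_{m+1}$ is decided by the sign of $x$. Hence, in both types, once $x$ is known,
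prescribing the inverse descents of $\sg$ in $[0,m+1]$ amounts to prescribing
those of $\sg'$. The inverse descents in $[m+2,n-1]$ concern only high letters.

Cut $[m+2,n]$ into intervals, called {\em blocks}, of sizes $b_1,\ldots,b_p$. Let
$Y$ be the set of $\sg\in B_n$ with given $x$ and $\sg'$ for which $z$ is
increasing on each block. On a block $[k+1,k+b]$ this means that, for some $r$,
$\sg$ contains the increasing subwords
$$
(-(k+r),\ldots,-(k+1))\quad\text{and}\quad(k+r+1,\ldots,k+b);
$$
compare \cite[Lemma 4.1]{ABR}. Inclusion-exclusion and induction on $n$ give:

\begin{obs}\label{o.red}
Suppose that two weight functions, summed over any such $Y$, give their values
at $\sg'$ times a common factor independent of $\sg'$. Then they have equal sums
over each subset of $B_n$ with prescribed inverse descent set and lower records.
In type $D$ the record $\pm1$ may be omitted, provided that the weights agree
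on $B_1$.
\end{obs}

\subsection{Type $B$}

Insert a block $[m+1,m+b]$ into a fixed element of $B_m$ in all possible ways,
and let $L(m,b;t)$ be the sum of $\prod_{j>m}t^{\chi(c_j\ {\rm odd})}q^{c_j}$ over
the results. It does not depend on the fixed element. Raising each of these $b$
code entries by $1$ turns it into $\widetilde L(m,b;t)=(qt)^bL(m,b;1/t)$.

\begin{lem}\label{l.L}
$$
L(m,b;t)=\sum_r(tq)^r\qm{m+b}{m,r,b-r}{Q},\qquad
\widetilde L(m,b;t)=\sum_r(tq)^rQ^{b-r}\qm{m+b}{m,r,b-r}{Q}.
$$
\end{lem}

\pf{} The second formula follows from the first by replacing $r$ with $b-r$. We
use induction on $m+b$, the case $b=0$ being trivial. The last letter is $m+b$,
an old letter, or $-(m+1)$. Delete it and standardize. The remaining code
entries of the block are unchanged in the first case, and drop by $1$ in the
other two. The deleted letter has code entry $0$ in the first case and $2m+1$ in
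the third. Therefore
$$
L(m,b;t)=L(m,b-1;t)+\widetilde L(m-1,b;t)+tq^{2m+1}\widetilde L(m,b-1;t),
$$
where the middle term is absent if $m=0$. The coefficient of $(tq)^r$ on the
right is
$$
\qm{m+b-1}{m,r,b-r-1}{Q}+Q^{b-r}\qm{m+b-1}{m-1,r,b-r}{Q}
+Q^{m+b-r}\qm{m+b-1}{m,r-1,b-r}{Q},
$$
and the $Q$-Pascal rule completes the proof. \qed

For $m=0$ these are Rogers-Szeg\H{o} polynomials, which also count bounded strict
partitions by alternating sum~\cite{BU}. That result suggested the statistic
$\odd$.

\medskip

\pf{ of Theorem~\ref{t.B}} Put $\omega=1$ if $x>0$ and $\omega=tq^{2m+1}$ if
$x<0$. We show that Observation~\ref{o.red} applies with the factor
$$
Z=\omega\sum_{r_1,\ldots,r_p}\qm{n-1}{m,r_1,b_1-r_1,\ldots,r_p,b_p-r_p}{Q}
\prod_{s=1}^p(tq)^{r_s}Q^{b_s-r_s}.
$$
The code entries of the low letters are those of $\sg'$, and $x$ contributes
$\omega$. Deleting $x$ and standardizing lowers the code entry of each high letter
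by $1$. Inserting the blocks one at a time, we get the factor
$\omega\prod_s\widetilde L(m+b_1+\cdots+b_{s-1},b_s;t)$, which is $Z$ by
Lemma~\ref{l.L}.

For $\fmaj$ we use the standard shuffle argument~\cite{GG}. Fix the number $r_s$
of negative letters in each block, and let $\pi$ be the word $\sg'x$. The
sequences $a_1\ge\cdots\ge a_n=0$ that decrease strictly at the descents of $\sg$
have generating function $Q^{\maj(\sg)}/(Q)_{n-1}$, by the sum of their entries.
A pair $(\sg,a)$ is recovered from the function $\sg(k)\mapsto a_k$ by sorting the
letters by decreasing value, with ties in increasing order. The functions that
occur for $\sg\in Y$ are those which give such a sequence on $\pi$, decrease
weakly on each of the $2p$ increasing subwords, and are nonzero on the positive
high letters. The last condition says that $x$ comes last. Hence
$$
\frac{\sum_\sg Q^{\maj(\sg)}}{(Q)_{n-1}}=\frac{Q^{\maj(\pi)}}{(Q)_m}
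\prod_{s=1}^p\frac{Q^{b_s-r_s}}{(Q)_{r_s}(Q)_{b_s-r_s}}.
$$
Since $\maj(\pi)=\maj(\sg')+m\chi(x<0)$, multiplying by $(tq)^{\nneg(\sg)}$ and
summing over the $r_s$ gives $t^{\nneg(\sg')}q^{\fmaj(\sg')}Z$. \qed

\subsection{Type $D$}

Iterate $\sg\mapsto\sg'$ until the word ends in $\pm1$, and change the sign of the
first letter of that word inside $\sg$. This is an involution of $B_n$ which
changes the parity of $\nneg$. It preserves the gaps by
Definition~\ref{d.gap}. It preserves $\ell_D$ by (\ref{e.delta}), since only
letters of larger absolute value precede the changed letter. By
Section~\ref{s.red} it preserves $\Des_D(\sg^{-1})$ and $\Low^*(\sg)$, because the
sign of the first letter of a word never affects its inverse $D$-descents. So
each sum in Theorems~\ref{t.D} and~\ref{t.Hilb} is half the same sum over $B_n$,
and we work in $B_n$.

Call $a\in\bbn^n$ {\em compatible} with $\sg$ if $a_k-a_{k+1}\in g_k+2\bbn$ for
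all $k<n$. Let $\Gamma(\sg)$ be the sum of $y_{a_1}\cdots y_{a_n}$ over compatible
sequences. Let $\Gamma_0(\sg)$ be the sum of $y_{a_1}\cdots y_{a_{n-1}}$ over
those with $a_n=0$. For the empty word we set $\Gamma=2$.

\begin{lem}\label{l.shuffle}
Let $n\ge2$, $U=\Gamma(\sg')$ and $V=h_{b_1}\cdots h_{b_p}$. Then
$$
\sum_{\sg\in Y}\Gamma_0(\sg)=
\begin{cases}
\sum_{j\ \rm even}\left(U^{(j)}V^{(j+1)}-U^{(j+1)}V^{(j+2)}\right),&x>0,\\[4pt]
\sum_{j\ \rm odd}\left(U^{(j+1)}V^{(j)}-U^{(j+2)}V^{(j+1)}\right),&x<0,
\end{cases}
$$
where $j$ ranges over $\bbn$.
\end{lem}

\pf{} Consider the pairs $(w,a)$, where $w$ is an element of $Y$ with its last
letter removed and $a\in\bbn^{n-1}$ is compatible with $g_1,\ldots,g_{n-2}$. Call
$a_k$ the {\em value} of the $k$th letter. There is a sign $\eta$ such that each
letter of value $v$ has colour $\eta(-1)^v$. Letters of equal value are
consecutive. Among them the high letters increase, and the low letters all come
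first if $x>0$ and all come last if $x<0$. In particular, consecutive letters of
$\sg'$ with equal values are adjacent in $w$. So the low values form a sequence
$a'$ compatible with $\sg'$.

Suppose $m\ge1$. Conversely, take any $a'$ compatible with $\sg'$ and any function
$f:[m+2,n]\to\bbn$. The sequence $a'$ determines $\eta$. Give the letter $i$ the
sign $\eta(-1)^{f(i)}$, and sort all letters by decreasing value, keeping the
order of $\sg'$ and breaking the other ties as above. This is the unique word
with compatible sequence having these values. Order $\bbn$ by listing the $v$
with $\eta(-1)^v=-1$ increasingly, and then the others decreasingly. Then
$z_i<z_{i+1}$ if and only if $f(i)$ weakly precedes $f(i+1)$. Thus the block
conditions select exactly one $f$ for each choice of a multiset of values on
every block, and the pairs $(w,a)$ are enumerated by $UV$.

If $m=0$, the same argument applies to the words with positive first letter,
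with $\eta=(-1)^{\max f}$. Each of them represents two elements of $Y$, which
accounts for $U=2$.

It remains to impose $a_{n-1}\in g_{n-1}+2\bbn$, where $a_{n-1}$ is the least
value. If $x>0$, the last letter of $w$ is high exactly when a high letter has
the least value. By (\ref{e.delta}), $g_{n-1}$ is then $1$, and otherwise it is
$0$. The sum is therefore
$$
\sum_{j\ \rm even}(U^{(j)}-U^{(j+1)})V^{(j+1)}+\sum_{j\ \rm odd}U^{(j)}(V^{(j)}-V^{(j+1)}).
$$
If $x<0$, the last letter of $w$ is low exactly when a low letter has the least
value. Then $g_{n-1}$ is $2$, and otherwise it is $1$. The sum is
$$
\sum_{j\ \rm odd}U^{(j+1)}(V^{(j)}-V^{(j+1)})+\sum_{j\ge2\ \rm even}(U^{(j)}-U^{(j+1)})V^{(j)}.
$$
In each case, combining the terms $j$ and $j+1$ gives the claim. \qed

\pf{ of Theorem~\ref{t.D}} Both statistics vanish on $B_0$ and $B_1$. Let
$n\ge2$, and put $e=n-1-m+2m\chi(x<0)$. We show that Observation~\ref{o.red}
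applies with the factor
$$
Z=q^e\qm{n-1}{m,b_1,\ldots,b_p}{q}\prod_{j=m}^{n-2}(1+q^j).
$$
By (\ref{e.delta}), the pairs of letters involving $x$ contribute $e$ to $\ell_D$.
Delete $x$, standardize, and insert the blocks one at a time. A block of size
$b$, inserted into a word of length $k$, contributes
$$
\sum_r q^{kr+\binom r2}\qm{k+b}{k,r,b-r}{q}=\qm{k+b}{k,b}{q}\prod_{j=k}^{k+b-1}(1+q^j).
$$
Here the multinomial on the left counts shuffles by inversions, and the equality
is the $q$-binomial theorem. The total factor is $Z$.

For $\fmaj^*$, set $y_a=q^a$ in Lemma~\ref{l.shuffle}. Then $U^{(j)}=q^{mj}U$ and
$V^{(j)}=q^{(n-1-m)j}V$, so for either sign of $x$
$$
\frac{\sum_{\sg\in Y}q^{\fmaj^*(\sg)}}{(Q)_{n-1}}=\frac{q^e\,UV}{1+q^{n-1}}.
$$
We have $V=1/\prod_s(q)_{b_s}$. Also $U=2$ if $m=0$, and otherwise
$$
U=\frac{q^{\fmaj^*(\sg')}}{(1-q^m)(Q)_{m-1}}
=\frac{q^{\fmaj^*(\sg')}}{(q)_m\prod_{j=1}^{m-1}(1+q^j)}.
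$$
Substitution gives $\sum_{\sg\in Y}q^{\fmaj^*(\sg)}=q^{\fmaj^*(\sg')}Z$. \qed

\pf{ of Theorem~\ref{t.Hilb}} Changing the sign of the letter $\pm1$ preserves
the gaps and interchanges the inverse descents $0$ and $1$. Interchanging $0$ and
$1$ in $J$ preserves $\Hilb_J$. So we may assume that $0\in J$ implies $1\in J$.

Cut $[n]$ into blocks by joining $j$ to $j+1$ for each positive $j\in J$. Call
the first block {\em marked} if $0\in J$. If the $s$th block has size $k$, put
$$
H_s=\begin{cases}
h_k(y_0,y_2,\ldots)+h_k(y_1,y_3,\ldots),&\text{if it is marked},\\
h_k,&\text{otherwise}.\end{cases}
$$
Let $H_s^-$ be the same expression with $k-1$ in place of $k$. The product
$H=H_1\cdots H_p$ enumerates, by exponents, the basis of the $(D_n)_J$-invariants
formed by orbit sums of monomials. Replacing each $y_{a_1}\cdots y_{a_n}$ by its
weight turns $H$ into $\Hilb_J(u)$, and $\Gamma(\sg)$ into
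$\prod_ku_k^{g_k}/\big((1-u_n)\prod_{k<n}(1-u_k^2)\big)$. It therefore suffices
to prove
\begin{equation}\label{e.H}
\sum_{\{\sg\in B_n\,|\,\Des_D(\sg^{-1})\cap J=\emptyset\}}\Gamma(\sg)=2H.
\end{equation}
This holds for $n\le1$. Let $n\ge2$, and put
$\Delta_j=(H^{(j)}-H^{(j+1)})/y_j$. Since
$\Gamma(\sg)=\sum_j(y_0\Gamma_0(\sg))^{(j)}$, we must show that the sum of the
$\Gamma_0(\sg)$ is $2\Delta_0$.

The last letter $x$ is either the largest element of a block, or minus the
smallest element of an unmarked block. Sum Lemma~\ref{l.shuffle} over $x$ and
$\sg'$, using (\ref{e.H}) for $\sg'$. The result is twice
\begin{equation}\label{e.AB}
\sum_{j\ \rm even}(P_j-P_{j+1})+\sum_{j\ \rm odd}(N_j-N_{j+1}),
\end{equation}
where
\begin{align*}
P_j&=\sum_s(H_1\cdots H_{s-1}H_s^-)^{(j)}(H_{s+1}\cdots H_p)^{(j+1)},\\
N_j&=\sum_{s\ \rm unmarked}(H_1\cdots H_{s-1})^{(j+1)}(H_s^-H_{s+1}\cdots H_p)^{(j)}.
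\end{align*}

\noindent{\bf Case 1:} $0\notin J$.
Here $H_s^{(j)}-H_s^{(j+1)}=y_j(H_s^-)^{(j)}$ for all $s$. Both sums over $s$
telescope, and $P_j=N_j=\Delta_j$. So (\ref{e.AB}) equals $\Delta_0$.

\medskip

\noindent{\bf Case 2:} $0\in J$.
Let $k\ge2$ be the size of the marked block. Now
$H_1^{(j)}-H_1^{(j+1)}=y_jh_{k-1}(y_j,y_{j+2},\ldots)$. Put
$E_j=h_{k-1}(y_j,y_{j+2},\ldots)(H_2\cdots H_p)^{(j)}$. The same telescoping gives
$P_j=\Delta_j+E_{j+1}$ and $N_j=\Delta_j-E_j$. The extra terms in (\ref{e.AB}) are
$$
\sum_{j\ \rm even}(E_{j+1}-E_{j+2})-\sum_{j\ \rm odd}(E_j-E_{j+1})=0,
$$
so (\ref{e.AB}) again equals $\Delta_0$. \qed

\pf{ of Corollary~\ref{c.BC}} Given $f:[n]\to\bbn$, give the letter $i$ the sign
$(-1)^{f(i)-\min f}$, and sort by decreasing value with ties in increasing order.
This is a bijection onto the pairs $(\tau,a)$ with $\tau(n)>0$ and
$a_k-a_{k+1}\in\gamma(\tau(k),\tau(k+1))+2\bbn$. So the Biagioli-Caselli vector
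also satisfies Theorem~\ref{t.Hilb} for $J=\emptyset$. For the Carlitz identity
set $u_k=tq^k$, which turns $\Hilb_\emptyset$ into
$\sum_ft^{\max f}q^{\sum_if(i)}$. \qed

\subsection{Arbitrary Finite Type}

\pf{ of Theorem~\ref{t.W}} By inclusion-exclusion we may replace the descent
class by ${}^JW$. We use induction on $r$, the case $r=1$ being trivial. Write
$K=K_{r-1}$ and $\|\cdot\|=\|\cdot\|_{r-1}$. Let $x$ be shortest in $xW_K$, and let
$\rho=\rho_r$, which depends only on $x$. For $v\in W_K$,
$$
\maj_W(xv)=\ell(x)+\maj_{W_K}(v)-\|v\|+\|\rho v\|.
$$
By Fact~\ref{f.coset} we may assume $x\in{}^JW$, and then $v$ ranges over
${}^LW_K$ with $L\subseteq I_r$. Both $\|v\|$ and $\|\rho v\|$ depend only on the
coset $vW_{r-2}$. By induction, we may thus replace $\maj_{W_K}(v)$ by $\ell(v)$.
It remains to prove
\begin{equation}\label{e.rho}
\sum_{v\in{}^LW_K}q^{\ell(v)-\|v\|+\|\rho v\|}=\frac{W_K(q)}{W_L(q)}.
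\end{equation}
The element $\rho$ maps the simple roots of $I_r$ to simple roots of $K$. Hence
$L'=\rho L\rho^{-1}\subseteq K$, and $v\mapsto\rho v$ is a bijection from ${}^LW_K$
onto ${}^{L'}W_K$. Take a coset $T$ of $W_{r-2}$ that meets ${}^LW_K$, and let $y$
and $y'$ be the shortest elements of $T$ and $\rho T$. Since
$y'\in\rho yW_{r-2}$, the parabolic subgroups $W_{r-2}\cap y^{-1}W_Ly$ and
$W_{r-2}\cap y'^{-1}W_{L'}y'$ are conjugate. Fact~\ref{f.coset} now gives
$$
\sum_{v\in T\cap{}^LW_K}q^{\ell(v)-\ell(y)+\ell(y')}=\sum_{v\in\rho T\cap{}^{L'}W_K}q^{\ell(v)}.
$$
Summing over $T$, the left side of (\ref{e.rho}) is $W_K(q)/W_{L'}(q)$, as
required.

Finally let $w\in S_n$, and put $d_k=\ell(x_k)=|\{j\le k\mid w(j)>w(k+1)\}|$. Then
$x_k(k+1)=k+1-d_k$, and $\rho_{k+1}$ is the rotation $j\mapsto j+d_{k+1}$ of
$[k+1]$. Therefore
$$
\|\rho_{k+1}x_k\|_k=d_k-d_{k+1}+(k+1)\chi(d_k<d_{k+1}).
$$
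Now $d_k<d_{k+1}$ if and only if $w(k+1)>w(k+2)$, and $d_1=\chi(w(1)>w(2))$. So the
sum in Definition~\ref{d.W} telescopes to $\maj(w)$. \qed

The description of $\maj$ by rotations is well known; compare~\cite{AR}.

\section{Final Remarks}

\subsection{Comparison with Earlier Refinements}

In type $A$, the whole multiset of code entries is equi-distributed with the
multiset of increments of $\maj$ under insertion~\cite{HNT}. The direct analogue
fails in type $B$. Inserting $-1,-2,3$ to form $[-2,3,-1]$ increases $\fmaj$ by
$1,1,4$. But no element of $B_3$ with the same inverse descent set $\{0\}$ has a
code entry $4$. Theorem~\ref{t.B} shows that the parities of the entries do
survive.

The negative statistics $({\it ddes},{\it dmaj})$ of~\cite{Bi} satisfy the Carlitz
identity, but not its refinement in Theorem~\ref{t.Hilb}. For $n=3$,
$J=\{1,2\}$ and $u_k=tq^k$, the right side of that theorem is
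$1+tq+tq^2+t^2q^3$. The negative statistics give $1+tq+t^2q^2+t^2q^3$.

\subsection{Open Problems}

In general type we obtain less than in the classical types. Theorem~\ref{t.W}
has no counterpart of the lower records or of Theorem~\ref{t.Hilb}. Also,
$\maj_W$ is not $\fmaj$ in type $B$: with the order $s_0,s_1,s_2$ they take the
values $3$ and $2$ on $[3,1,2]$.

\begin{prb}
Find a uniform major index that gives both $\maj$ and $\fmaj$, and an analogue of
Theorem~\ref{t.Hilb} for the exceptional groups.
\end{prb}

\begin{prb}
Give bijective proofs of Theorems~\ref{t.B} and~\ref{t.D}.
\end{prb}

\section{Appendix}

If the records are ignored, it is enough to change how a single letter is read.
For $\sg\in D_n$ let $w=[\,|\sg(1)|,\sg(2),\ldots,\sg(n)]$, and let $\epsilon$ be
the sign of the letter $\pm2$ in $w$. Call $w$ {\em plain} if $\pm1$ precedes
$\pm2$ and has the same sign. Put $\gamma_k=\gamma(w(k),w(k+1))$, with one
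exception. If $w$ is not plain, the letter $\pm1$ is read as $-\epsilon(n+1)$ when
compared with its left neighbour, and as $\epsilon$ when compared with its right
neighbour.

\begin{thm}
Theorem~\ref{t.Hilb} holds with $\gamma_k$ in place of $g_k$. Consequently
$\sum_kk\gamma_k$ and $\ell_D$ are equi-distributed over every inverse descent
class of $D_n$.
\end{thm}

\pf{} The map $\sg\mapsto w$ is a bijection onto $\{w\in B_n\mid w(1)>0\}$ which
preserves inverse $D$-descents. Define the $\gamma_k$ by the same rule for all
$w\in B_n$. Consider the pairs $(w,a)$ with $a\in\bbn^n$,
$a_{k+1}-a_k\in\gamma_k+2\bbn$, and $a_1$ even exactly when $w(1)>0$. Put
$f(|w(k)|)=a_k$.

If $w$ is plain, each letter $\pm i$ has sign $(-1)^{f(i)}$, and ties are in
increasing order. Otherwise $(-1)^{f(1)}=-\epsilon$. The letters before $\pm1$
have sign $(-1)^{f(i)}$, and those after it have the opposite sign. Letters tied
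with $\pm1$ follow it if $\epsilon=1$ and precede it if $\epsilon=-1$, and all
other ties are in increasing order. So $(w,a)\mapsto f$ is injective once
$\Des_D(w^{-1})\cap\{0,1\}$ is prescribed, and its image is as follows.
\begin{center}
\begin{tabular}{c|l}
$\Des_D(w^{-1})\cap\{0,1\}$&condition on $f$\\ \hline
$\emptyset$&$f(1)\le f(2)$, equal parities\\
$\{0\}$ or $\{1\}$&$f(1)>f(2)$, opposite parities\\
$\{0,1\}$&$f(1)<f(2)$, equal parities
\end{tabular}
\end{center}
Fix the row and $f(1)$. For $i\ge2$, the condition $z_i<z_{i+1}$ says that $f(i)$
weakly precedes $f(i+1)$ in a fixed total order on $\bbn$. Let $k\ge2$ be maximal
with $[2,k-1]\subseteq J$. Each block of size $b$ in $[k+1,n]$ contributes $h_b$.
For a multiset $\nu$ of size $k$, we count the assignments of $\nu$ to
$f(1),\ldots,f(k)$ for which $z_2<\cdots<z_k$.

\medskip

\noindent{\bf Case 1:} the set is $\emptyset$.
The letters $2,\ldots,k$ are positive and follow $\pm1$. There is one assignment
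if all elements of $\nu$ have the same parity, and none otherwise.

\medskip

\noindent{\bf Case 2:} the set is $\{0\}$ (or $\{1\}$).
If $\epsilon=1$, the letters $2,\ldots,k$ are positive. Their values are even
before $\pm1$ and odd after it. This gives one assignment exactly when $\nu$ has
both parities and its even elements are all below its odd ones. If
$\epsilon=-1$, then $-2$ is the last negative letter among $\pm2,\ldots,\pm k$. So
$f(1)$ is the largest even element of $\nu$, and $f(2)$ is the largest odd element
below it. This gives one assignment exactly when some odd element is below an
even one. In total there is one assignment if $\nu$ has both parities, and none
otherwise.

\medskip

\noindent{\bf Case 3:} the set is $\{0,1\}$.
Again $-2$ is the last negative letter among $\pm2,\ldots,\pm k$. So $f(2)$ is the
largest element of $\nu$ with the parity of $f(1)$. There is one assignment for
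each distinct element of $\nu$ that is not the largest of its parity.

\medskip

Add the cases allowed by $J$. If $0,1\in J$ we obtain
$h_k(y_0,y_2,\ldots)+h_k(y_1,y_3,\ldots)$. If exactly one of $0,1$ lies in $J$ we
obtain $h_k$. If neither does, the count is the number of distinct elements of
$\nu$, and we obtain $h_1h_{k-1}$. So the pairs $(w,a)$ are enumerated by the
series $H$ of the invariants. Those with $a_1=0$, which have $w(1)>0$, give the
terms of $H$ that contain $y_0$.

This proves the identity of Theorem~\ref{t.Hilb} for the reversed vector
$(\gamma_{n-1},\ldots,\gamma_1)$. Subtracting every exponent from the largest one
permutes these terms of $H$ and reverses the consecutive differences. So the
identity holds for $(\gamma_1,\ldots,\gamma_{n-1})$ too. By inclusion-exclusion
this vector is equi-distributed with the gap vector over every inverse descent
class, and Theorem~\ref{t.D} gives the last assertion. \qed

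\end{document}
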